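\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\wh}[1]{\circ_{#1}}
\newcommand{\bl}[1]{\bullet_{#1}}
\newcommand{\pl}[1]{{+}_{#1}}

\title{Closures of Deodhar components in the Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deodhar components of the Grassmannian are indexed by Go-diagrams. The main theorem of Marcott's 2018 preprint asserts that if $D$ is obtained from $D'$ by removing certain stones and performing corrective flips, then $\overline{\calD'}\subset\overline{\calD}$, with codimension one. This cannot be proved at full strength, because it is false. We give a counterexample, checkable by hand, for each of its two procedures.

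We then give a short proof of the theorem under one additional hypothesis on the diagrams. The proof perturbs a single flag and extends the perturbation one box at a time. It allows corrective flips, works in any codimension, and contains the special case proved by Singh.

Finally, we show that the characterization of Go-diagrams in the same preprint also needs a correction, and we supply one.
\end{abstract}

\section{Introduction}

Deodhar \cite{deodhar} decomposed the flag manifold into products of tori and affine spaces, which Marsh and Rietsch \cite{mr} later parametrized. Kodama and Williams \cite{kw} indexed the resulting components of the Grassmannian by Go-diagrams, and Talaska and Williams \cite{tw} described them in Pl\"ucker coordinates.

The closures of these components are poorly understood. Dudas \cite{dudas} observed that containment of closures implies a family of Bruhat inequalities, and showed in type $B$ that the inequalities are not sufficient. Theorem 4.1 of \cite{marcott}, which we take as the main theorem of that paper, asserts containment whenever two Go-diagrams are related by one of two procedures. The closest work to ours is that of Singh \cite{singh}. Singh treats this assertion as a conjecture, reports that it fails in general, and uses a new network parametrization to prove it when a crossing/uncrossing pair of pipes $i$ and $i+1$ is removed.

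We take up three problems:
\begin{itemize}
\item[(1)] Determine what Marcott's procedures always imply.
\item[(2)] Give a simple proof of containment under a hypothesis that makes it true.
\item[(3)] Check the other principal result of \cite{marcott}, the characterization of Go-diagrams by partners.
\end{itemize}

Section \ref{sec:flips} deals with (1). The procedures always give the asserted dimensions and Dudas' inequalities.

Section \ref{sec:boundaries} deals with (2). Example \ref{ex:false} shows that neither procedure implies containment. We claim no priority for the failure, and include the example so that it can be checked here. Theorem \ref{thm:main} shows that Dudas' inequalities do imply containment unless one specific pattern of two stones occurs. Its proof needs only linear algebra and the closure relations among Schubert cells. Our hypothesis is sufficient but not necessary, as Example \ref{ex:singh} shows. That example also contradicts a conjecture in \cite{singh}. We do not have a necessary and sufficient condition.

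Section \ref{sec:partners} deals with (3) and is independent of the geometry.

No result of \cite{marcott} is used. Numbered references to it are to the version of July 2018.

\section{Background and notation}

\subsection{Diagrams}

Fix a Ferrers shape $\lambda$ in the Northwest corner of a $k\times(n-k)$ rectangle. Its Southeast \textit{border} runs from the Northeast to the Southwest corner of the rectangle, in steps labelled $1,\dots,n$. Let $I_\lambda$ be the set of vertical steps. The box $(i,j)$ lies in the row of step $i$ and the column of step $j$. Write $b^{in}$ for the set of boxes weakly Southeast of $b$.

A \textit{diagram} has a stone or a plus in each box. Pipe $m$ starts at step $m$ and flows Northwest. At a stone the two entering pipes cross. At a plus, the pipe from below turns West and the pipe from the right turns North. A stone is \textit{white} if the pipe from below has the larger label, and \textit{black} otherwise. A plus is \textit{violating} if the pipe from below has the smaller label. A \textit{Go-diagram} is a diagram with no violating plus. The length of the permutation of a diagram is $\ell=\#\circ-\#\bullet$.

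A \textit{vertex} is a lattice point of the rectangle weakly Northwest of the border. A \textit{cut} is a path of North and East steps through vertices, from the Southwest to the Northeast corner. Every pipe crosses every cut once. The \textit{label set} $S_x(D)$ of a vertex $x$ consists of the pipes that a cut meets before it reaches $x$. It does not depend on the cut, since the same two pipes enter and leave each box.

Call the corners of a box $sw,se,nw,ne$, and let $p<q$ be its pipes. Then $S_{ne}=S_{sw}\cup\{p,q\}$. Each of $se$ and $nw$ is either \textit{low}, with label set $S_{sw}\cup\{p\}$, or \textit{high}, with label set $S_{sw}\cup\{q\}$. In a Go-diagram the possibilities are
\begin{equation}\label{eq:table}
\begin{array}{c|ccc}
 & + & \circ & \bullet\\\hline
se & \text{high} & \text{high} & \text{low}\\
nw & \text{high} & \text{low} & \text{high}
\end{array}
\end{equation}

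For sets of equal size, $S\le T$ means that the $m$th smallest element of $S$ is at most that of $T$, for every $m$. Write $D'\le D$ if $S_x(D')\le S_x(D)$ at every vertex. This is the order of \cite{dudas} in our notation.

\subsection{The Deodhar decomposition}

We work over $\rr$ with its usual topology. The arguments apply equally over $\mathbb{C}$, and our statements about closures also hold in the Zariski topology.

The Schubert cell $\calS_\lambda\subset Gr(k,n)$ consists of the spaces $V$ with a basis
\[
r_i=e_i+\sum_{j:\,(i,j)\in\lambda}x_{ij}e_j\qquad(i\in I_\lambda).
\]
For a box $b$ of a Go-diagram $D$, put a plus in $b$ and stones in all boxes outside $b^{in}$, and let $I_b$ be the set of pipes that then reach the West side. We use the same definition as \cite{marcott}, which is Theorem 7.8 of \cite{tw}: the \textit{Deodhar component} of $D$ is
\[
\calD=\{V\in\calS_\lambda:\ \Delta_{I_b}(V)=0\text{ for white }b,\ \ \Delta_{I_b}(V)\ne0\text{ for pluses }b\}.
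\]
It has dimension $|\lambda|-\#\circ$, by Theorem 1.1 of \cite{deodhar}.

Let $E_m=\langle e_1,\dots,e_m\rangle$. The \textit{label set} $S(W)$ of a subspace $W\subset\rr^n$ is the set of $m$ with $W\cap E_m\neq W\cap E_{m-1}$. It is the unique largest $T$ with $\Delta_T(W)\ne0$. We need three standard facts.
\begin{itemize}
\item[(F1)] A limit of subspaces with label set $S$ has label set $\le S$.
\item[(F2)] Let $S_1\subset\dots\subset S_n$ be subsets of $[n]$ with $|S_d|=d$. A complete flag $(W_d)$ with $S(W_d)\le S_d$ for all $d$ is a limit of complete flags with label sets $S_1,\dots,S_n$.
\item[(F3)] Let $A\subset B$ and $S(B)=S(A)\sqcup\{p,q\}$, with $p<q$. The subspaces strictly between $A$ and $B$ form a projective line, or \textit{pencil}. One member, called \textit{special}, has label set $S(A)\cup\{p\}$. All the others have label set $S(A)\cup\{q\}$.
\end{itemize}
Facts (F1) and (F2) are the closure relations for Schubert cells, combined with the tableau criterion for Bruhat order \cite[\S10.5]{fulton}. They hold over $\rr$ because each Bruhat cover is realized by replacing a basis vector $u$ with $u+\epsilon u'$. For (F3), choose $u,v\in B$ whose last nonzero coordinates are in positions $p,q$. The members of the pencil are $A+\langle u\rangle$ and the spaces $A+\langle v+zu\rangle$.

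An \textit{array} assigns a subspace $W_x\subset\rr^n$ to each vertex so that every cut carries a complete flag. It is \textit{standard} if the border carries $\langle e_n\rangle\subset\langle e_n,e_{n-1}\rangle\subset\cdots$. Each $V\in\calS_\lambda$ has a standard array,
\[
W_x(V)=\langle r_i:\text{row $i$ is South of }x\rangle+\langle e_j:\text{column $j$ is West of }x\rangle,
\]
with $V$ at the Northwest corner. Standard arrays are the points of a Bott--Samelson variety, in the style of \cite{magyar}. The next lemma recovers the original description of the components \cite{deodhar,mr}; we prove it for completeness.

\begin{lemma}\label{lem:array}
\begin{itemize}
\item[(i)] A point $V\in\calS_\lambda$ lies in $\calD$ if and only if $S(W_x(V))=S_x(D)$ at every vertex.
\item[(ii)] If a standard array has $V$ at the Northwest corner and $\Delta_{I_\lambda}(V)\ne0$, then $V\in\calS_\lambda$ and the array is $(W_x(V))$.
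\end{itemize}
\end{lemma}

\begin{proof}
(i) The equality holds on the border. Suppose it holds at the corners $sw,se,ne$ of a box $b=(i,j)$. By induction, it suffices to show that it holds at $nw$ exactly when $V$ satisfies the condition imposed at $b$.

The spaces $W_{se}=W_{sw}+\langle e_j\rangle$ and $W_{nw}=W_{sw}+\langle r_i\rangle$ are distinct members of one pencil. If $b$ is black, then $W_{se}$ is special, so $W_{nw}$ is not, as \eqref{eq:table} requires.

Otherwise, let $K$ be the set of pipes leaving the West side of $b^{in}$ when $b$ is a plus. The high label set at $b$ is $H=K\cup\{j+1,\dots,n\}$, and $I_b=K\cup(I_\lambda\setminus[i,j])$. Up to sign and scale, both $\Delta_H(W_{nw})$ and $\Delta_{I_b}(V)$ are the minor of the rows $r_{i'}$, $i\le i'\le j$, in the columns $K$. So $W_{nw}$ is special exactly when $\Delta_{I_b}(V)=0$. Now compare with \eqref{eq:table}.

(ii) Let $(r_i)$ be the basis of $V$ with the identity matrix in the columns $I_\lambda$. Let $z$ be the vertex on the West side at the top of row $i$. Moving North and moving East from $z$ shows that $W_z\subset V\cap\langle e_i,\dots,e_n\rangle$. By dimension, $W_z=\langle r_{i'}:i'\ge i\rangle$. Thus $r_i\in\langle e_i,\dots,e_n\rangle$ for each $i$, and $V\in\calS_\lambda$. Every $W_x$ contains the subspaces due West and due South of it. So it contains $W_x(V)$, which has the same dimension.
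\end{proof}

By (F1) and Lemma \ref{lem:array}(i), the relation $D'\le D$ is necessary for $\overline{\calD'}\subset\overline{\calD}$.

\section{Corrective flips}\label{sec:flips}

In this section and the next, stones are recolored after every change to a diagram.

The stones at which two given pipes meet are alternately white and black. A white stone and the next stone on the same two pipes form a \textit{crossing/uncrossing pair}. A \textit{corrective flip} \cite{marcott} exchanges a violating plus with the previous stone on its two pipes, which is white, or with the next one, which is black. Marcott's procedures start from a Go-diagram $D'$ and do one of the following:
\begin{itemize}
\item[(A)] replace a crossing/uncrossing pair with two pluses;
\item[(B)] replace an unpaired white stone with a plus, provided that $\ell$ drops by exactly one.
\end{itemize}
Corrective flips are then applied until a Go-diagram $D$ is reached.

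Each of these operations involves two pipes $p<q$. Its \textit{stretch} is the part of these pipes between the two altered boxes or, in (B), after the altered box. A cut that crosses the stretch meets $p$ before $q$. The monotonicity in the next lemma is the idea behind Lemma 3.6 of \cite{marcott}.

\begin{lemma}\label{lem:flips}
Each operation exchanges the labels $p$ and $q$ along its stretch and changes no other label. Every sequence of corrective flips terminates. If $D$ is obtained from $D'$ by procedure (A) or (B), then $D'\le D$ and $\dim\calD=\dim\calD'+1$.
\end{lemma}

\begin{proof}
Altering the first box exchanges the two labels from there on, and altering the second box restores them. So each label set is either unchanged or has $p$ replaced by $q$. The latter happens at the corner $nw$ of the first box. Hence each operation strictly increases the diagram in the order $\le$, which gives termination and $D'\le D$.

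The number of white stones is half the sum of $\ell$ and the number of stones. Flips preserve this sum, while (A) and (B) each lower it by two.
\end{proof}

\section{Boundaries}\label{sec:boundaries}

Theorem 4.1 of \cite{marcott} asserts that if $D$ is obtained from $D'$ by procedure (A) or (B), then $\overline{\calD'}\subset\overline{\calD}$ and $\dim\calD=\dim\calD'+1$. The dimension formula is in Lemma \ref{lem:flips}. The containment needs a further hypothesis.

\begin{definition}
Let $D'\le D$ be Go-diagrams. By \eqref{eq:table}, a stone of $D$ has one high corner $y$ and one low corner $z$. The stone is \textit{loose} if $S_y(D')\le S_z(D)$.
\end{definition}

Since $S_z(D)<S_y(D)$, a stone can be loose only if the label set at its high corner differs between the two diagrams.

\begin{theorem}\label{thm:main}
Let $D'\le D$ be Go-diagrams of the same shape. Suppose that no loose white stone $b$ has a loose black stone in $b^{in}$. Then $\overline{\calD'}\subset\overline{\calD}$.

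In particular, under this hypothesis Theorem 4.1 of \cite{marcott} holds for both procedures and for any sequence of corrective flips.
\end{theorem}

Before the proof, we show that the hypothesis cannot be dropped. In all pictures, the subscript in a box lists the pipe entering from the right, then the pipe entering from below. In a Go-diagram, it decreases exactly at the black stones.

\begin{example}\label{ex:false}
Consider these Go-diagrams for $Gr(4,7)$. The rows are $1,2,3,4$ from top to bottom, and the columns are $7,6,5$ from left to right.
\[
D'=\begin{array}{|c|c|c|}\hline
\bl{53}&\bl{52}&\pl{15}\\\hline
\bl{43}&\pl{24}&\wh{25}\\\hline
\pl{36}&\wh{34}&\wh{35}\\\hline
\pl{67}&\pl{46}&\wh{45}\\\hline
\end{array}
\qquad\qquad
D=\begin{array}{|c|c|c|}\hline
\pl{35}&\bl{32}&\pl{13}\\\hline
\wh{45}&\pl{24}&\wh{23}\\\hline
\pl{56}&\bl{54}&\pl{35}\\\hline
\pl{67}&\pl{46}&\wh{45}\\\hline
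\end{array}
\]
The boxes $(3,5)$ and $(1,7)$ form a crossing/uncrossing pair in $D'$. Procedure (A) applied to this pair gives $D$, and no flips are available.

In $D$, the boxes $(4,5),(3,5),(2,5),(2,7)$ have $I_b=1235,\,1245,\,1345,\,1567$. So on $\calD$ we have $x_{45}=x_{25}=0$, $x_{35}\neq0$, and
\[
0=\Delta_{1567}=\pm x_{35}f,\qquad\text{where } f=x_{26}x_{47}-x_{27}x_{46}.
\]
Thus $f$ vanishes on $\overline{\calD}\cap\calS_\lambda$. On the other hand, $\calD'$ is defined by
\[
x_{25}=x_{35}=x_{45}=x_{36}=0,\qquad x_{15}\,x_{26}\,x_{46}\,x_{37}\,x_{47}\ne0.
\]
The coordinate $x_{27}$ is free, and $f\ne0$ when $x_{27}=0$. Hence $\calD'\not\subset\overline{\calD}$.

Now delete the top row of both diagrams, keeping the remaining labels. This gives two Go-diagrams for $Gr(3,6)$. The stone $(3,5)$ is now unpaired, and removing it lowers $\ell$ from $3$ to $2$. The conditions on the remaining rows are unchanged, so procedure (B) fails as well.

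The proof in \cite{marcott} assumes that the ideal of $\overline{\calD}$ is generated by the Schubert equations and the $\Delta_{I_b}$ for white $b$. Here those equations define a reducible variety, and $\calD'$ lies on the extra component $x_{35}=0$.

The white stone $(2,7)$ and the black stone $(3,6)$ of $D$ are both loose. Their common high corner has label set $367$ in $D'$, and their low corners have label set $467$ in $D$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $V'\in\calD'$ and let $(W'_x)$ be its array, which has label sets $S_x(D')$ by Lemma \ref{lem:array}(i). We construct arrays $(W^t_x)$, for $t=1,2,\dots$, such that
\begin{equation}\label{eq:lift}
S(W^t_x)=S_x(D)\quad\text{and}\quad W^t_x\to W'_x\quad\text{at every vertex }x.
\end{equation}

The union of the sets $b^{in}$ over all loose white stones $b$ is bounded by a cut $\pi$. Every loose white stone is Southeast of $\pi$. By hypothesis, every loose black stone is Northwest of it. Since $D'\le D$, fact (F2) provides flags along $\pi$ satisfying \eqref{eq:lift}.

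Now move the cut Northwest, one box $b$ at a time. The subspaces at the corners $sw,se,ne$ have been chosen, and we must choose $W^t_{nw}$ in the pencil $P^t$ between $W^t_{sw}$ and $W^t_{ne}$. These pencils converge to the pencil $P'$ between $W'_{sw}$ and $W'_{ne}$.

If $b$ is not white in $D$, every non-special member of $P^t$ has the required label set. Choose members tending to $W'_{nw}$, and move each by at most $1/t$ to avoid the special member.

If $b$ is white in $D$, let $W^t_{nw}$ be the special member, and let $U\in P'$ be any limit point of this sequence. Then $S(U)\le S_{nw}(D)$ by (F1), and $S(W'_{nw})\le S_{nw}(D)$ because $D'\le D$. Since $b$ is not loose, $S(W'_{se})\not\le S_{nw}(D)$. The non-special members of $P'$ have label set $\ge S(W'_{se})$, so neither $U$ nor $W'_{nw}$ is among them. Hence both equal the special member of $P'$. By compactness, $W^t_{nw}\to W'_{nw}$.

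This fills in all vertices Northwest of $\pi$. The table \eqref{eq:table} is unchanged when $se$ is exchanged with $nw$ and white with black. So the same argument fills in all vertices Southeast of $\pi$, where no black stone is loose. This proves \eqref{eq:lift}.

It remains to make the arrays standard. The flag on the border has label sets $\{n\},\{n-1,n\},\dots$ and tends to the standard one. So it is spanned successively by vectors $f^t_n,f^t_{n-1},\dots$ with $f^t_m\in e_m+E_{m-1}$ and $f^t_m\to e_m$. The linear map $f^t_m\mapsto e_m$ preserves label sets and tends to the identity. After applying it, we have standard arrays satisfying \eqref{eq:lift}.

Their Northwest corners $V^t$ tend to $V'$, so $\Delta_{I_\lambda}(V^t)\ne0$ for large $t$. Both parts of Lemma \ref{lem:array} together give $V^t\in\calD$. Thus $V'\in\overline{\calD}$. The last sentence of the theorem follows from Lemma \ref{lem:flips}.
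\end{proof}

The hypothesis can often be checked without computing label sets.

\begin{corollary}\label{cor:cases}
Let $D$ be obtained from $D'$ by procedure (A) or (B). Then $\overline{\calD'}\subset\overline{\calD}$, with codimension one, in each of the following cases.
\begin{itemize}
\item[(i)] No white stone $b$ of $D$ has a black stone in $b^{in}$.
\item[(ii)] The removed stones lie on pipes $i<j$, and no pipe with label strictly between $i$ and $j$ shares a box with either of them along the stretch. In this case no flips occur.
\item[(iii)] The procedure is (A), the removed black stone $c$ is the only black stone of $D'$ in $c^{in}$, and every flip exchanges a plus with a white stone.
\end{itemize}
\end{corollary}

\begin{proof}
Case (i) is immediate from Theorem \ref{thm:main}.

(ii) The altered boxes become non-violating pluses. Every other box along the stretch involves a label outside $[i,j]$, which compares in the same way with $i$ and with $j$. So no violating plus is created.

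Suppose a stone $b$ of $D$, with pipes $p<q$ and high corner $y$, is loose. Put $S=S_y(D)$. Then $S_y(D')\ne S$, so Lemma \ref{lem:flips} gives
\[
(S\setminus\{j\})\cup\{i\}=S_y(D')\le(S\setminus\{q\})\cup\{p\}.
\]
Counting the elements $\ge m$ on each side, for $p<m\le q$, gives $i\le p<q\le j$.

Take a cut through $y$ and the corners $sw,ne$ of $b$. It crosses the stretch, with $y$ between the pipes $i$ and $j$. So $p$ and $q$ lie weakly between $i$ and $j$ on this cut. A pipe can get between those two only by crossing one of them along the stretch, so $\{p,q\}=\{i,j\}$. Then $b$ is an end of the stretch, where $D$ has a plus. This contradiction shows that no stone is loose.

(iii) An operation inside $c^{in}$ changes no label outside it or on its boundary. By induction, every violating plus therefore lies in $c^{in}$, as does the white stone with which it is exchanged. So all the operations take place in $c^{in}$.

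The labels on the cut bounding $c^{in}$ determine $\#\circ-\#\bullet$ within $c^{in}$, and the number of stones there has dropped by two. Hence $D$ has no black stone in $c^{in}$. If $b$ is a black stone outside $c^{in}$, its high corner lies on the cut bounding $b^{in}\cup c^{in}$. That cut crosses no stretch, so $b$ is not loose. Theorem \ref{thm:main} applies.
\end{proof}

Case (i) covers every Le-diagram $D$, that is, every Go-diagram without black stones. It also covers both examples following Theorem 4.1 in \cite{marcott}. Case (ii) with $j=i+1$ gives Singh's theorem. Case (iii) shows that every Go-diagram with a black stone indexes a codimension one boundary of some component produced by procedure (A).

We end the section with a containment that Theorem \ref{thm:main} does not detect.

\begin{example}\label{ex:singh}
Consider these Go-diagrams for $Gr(4,8)$, with columns $8,7,6,5$.
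\[
D'=\begin{array}{|c|c|c|c|}\hline
\bl{63}&\bl{64}&\pl{26}&\pl{12}\\\hline
\bl{53}&\pl{45}&\wh{46}&\pl{24}\\\hline
\pl{37}&\wh{35}&\wh{36}&\wh{34}\\\hline
\pl{78}&\pl{57}&\wh{56}&\pl{45}\\\hline
\end{array}
\qquad
D=\begin{array}{|c|c|c|c|}\hline
\pl{36}&\wh{34}&\pl{23}&\pl{12}\\\hline
\wh{56}&\pl{45}&\bl{43}&\pl{24}\\\hline
\pl{67}&\bl{65}&\pl{36}&\wh{34}\\\hline
\pl{78}&\pl{57}&\wh{56}&\pl{45}\\\hline
\end{array}
\]
Procedure (A) at the pair $(3,6),(1,8)$ takes $D'$ to $D$ without flips. The white stone $(1,7)$ and the black stone $(2,6)$ of $D$ are both loose, since $34578\le35678$.

Put $h=x_{25}x_{47}-x_{27}x_{45}$. The component $\calD'$ is defined by
\[
x_{35}=x_{46}=x_{36}=x_{26}=x_{37}=0,\qquad x_{15}\,x_{25}\,x_{45}\,x_{16}\,x_{47}\,x_{38}\,x_{48}\,h\ne0.
\]
The white stones of $D$ impose $x_{35}=x_{46}=0$ and
\begin{align*}
x_{37}(x_{15}x_{26}-x_{16}x_{25})&=x_{36}(x_{15}x_{27}-x_{17}x_{25}),\\
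x_{26}(x_{37}x_{48}-x_{38}x_{47})&=x_{36}(x_{27}x_{48}-x_{28}x_{47}).
\end{align*}
At any point of $\calD'$, the Jacobian of these two equations in $(x_{37},x_{26})$ is diagonal, with nonzero entries $-x_{16}x_{25}$ and $-x_{38}x_{47}$. So we may set $x_{36}=\epsilon$ and solve for $x_{37},x_{26}=O(\epsilon)$, leaving the other coordinates fixed.

The pluses of $D$ require that $x_{15},x_{25},x_{45},x_{47},x_{48}$ and five further minors be nonzero. Up to sign, these minors are
\begin{gather*}
\Delta_{3456}=x_{16}x_{25}+O(\epsilon),\qquad \Delta_{1278}=x_{38}x_{47}+O(\epsilon),\qquad \Delta_{5678}=x_{16}x_{38}h+O(\epsilon),\\
\Delta_{1256}=\epsilon x_{45},\qquad \Delta_{1567}=\epsilon h+O(\epsilon^2).
\end{gather*}
The curve therefore lies in $\calD$ for small $\epsilon\ne0$, and $\calD'\subset\overline{\calD}$.

Conjecture 4.15 of \cite{singh} predicts that containment fails when no flips are needed and some pipe with an intermediate label forms a crossing/uncrossing pair with one of the two pipes, between the removed stones. Here the two pipes are $3$ and $6$, and pipe $4$ forms such a pair with pipe $6$ at $(2,6),(1,7)$. So the conjecture does not hold in that form.
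\end{example}

\section{Partners}\label{sec:partners}

In this section the stones of a filling may be colored arbitrarily.

Theorem 5.8 of \cite{marcott} asserts that a filling is a Go-diagram exactly when its black stones are the boxes to which Algorithm 5.4 of that paper assigns a \textit{partner}. Given a box $b$, the algorithm finds the nearest non-white box $c$ to its right and the nearest non-white box $d$ below it. Its step 3.2 denies $b$ a partner if the column of $c$ contains a non-white box strictly between the rows of $b$ and $d$.

\begin{example}
The following is a Go-diagram, with columns $8,7,6,5$.
\[
\begin{array}{|c|c|c|c|}\hline
\bl{65}&\bl{62}&\pl{16}&\wh{13}\\\hline
\wh{45}&\pl{24}&\wh{26}&\wh{23}\\\hline
\pl{57}&\bl{54}&\wh{56}&\pl{35}\\\hline
\pl{78}&\pl{47}&\wh{46}&\wh{45}\\\hline
\end{array}
\]
For the black stone $b=(1,8)$ we have $c=(1,7)$ and $d=(3,8)$. The plus at $(2,7)$ denies $b$ a partner. So Theorem 5.8 of \cite{marcott} is also false as stated.
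\end{example}

The statement becomes true if partners are defined by the exchange property of Coxeter groups. Call a diagram \textit{reduced} if no two pipes cross twice. Read a filling $D$ by moving a cut Northwest from the border, one box at a time, and build a diagram $R$ on the boxes already read. If the two pipes of $R$ entering the next box $b$ have crossed in $R$, call the box where they cross the \textit{partner} of $b$. If $b$ is a stone with a partner, put pluses in $R$ at both boxes. Otherwise copy $b$ into $R$.

\begin{proposition}
Partners are well defined. A filling $D$ is a Go-diagram if and only if the boxes with partners are exactly its black stones. In that case, replacing all black stones and their partners with pluses gives a reduced diagram with the same permutation as $D$.
\end{proposition}

\begin{proof}
We show by induction that $R$ is reduced and has the same labels as $D$ on the current cut. Given this, the pipes entering $b$ have crossed in $R$, necessarily once, exactly when the pipe from below has the smaller label. This is precisely when a Go-diagram must have a black stone at $b$.

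Copying a plus, or a stone without a partner, preserves both properties. If $b$ is a stone with a partner, removing the partner exchanges the two labels, just as the stone at $b$ does in $D$. It lowers both the number of stones of $R$ and its length by one, so $R$ remains reduced. When $D$ is a Go-diagram, the final $R$ is the diagram described in the statement.
\end{proof}

\end{document}
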